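\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}

\def\<{\langle}
\def\>{\rangle}
\def\Ae{\mathcal A}
\def\He{\mathcal H}
\def\Ke{\mathcal K}
\def\Me{\mathcal M}
\def\Ne{\mathcal N}
\def\Tr{{\rm Tr}}
\def\Esq{E_{\rm sq}}
\def\qed{{\hfill $\square$}}

\title{Squashed entanglement on the CAR algebra is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that no algorithm approximates the infimum of the conditional mutual information over
the finite extensions of a bipartite state on the CAR algebra. For even states, and for states on
tensor products, the same is true once a single mode or qubit of the conditioning system is
prescribed. For the ordinary bipartite squashed entanglement computability remains open. We show
that it is equivalent to computability of the multipartite squashed entanglement.
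\end{abstract}

\section{Introduction}

By strong subadditivity of entropy (SSA) \cite{liebruskai}, the conditional mutual information
\[
I(A:C|B)=S(AB)+S(BC)-S(ABC)-S(B)
\]
of a tripartite state is nonnegative. The states on which it vanishes are well understood. For
tensor products they were described in \cite{hjpw}. SSA holds also on the CAR algebra
\cite{armo,moriya}, where Jen\v cov\'a \cite{jencova} proved that a faithful state gives equality
exactly when its density is a product of positive elements of $\Ae_{AB}$ and $\Ae_{BC}$.

Suppose now that only a part of the middle system is known. How close can the state come to equality
in SSA? This is measured by
\begin{equation}\label{eq:delta}
\Delta(\varphi)=\inf I(A:C|BE),
\end{equation}
where $\varphi$ is a state of $ABC$, and the infimum is over all finite systems $E$ and all
extensions of $\varphi$ to $ABCE$. For tensor products and trivial $B$, the number
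$\Esq=\Delta/2$ is the squashed entanglement of Christandl and Winter \cite{cw}, an additive
entanglement measure which vanishes only on separable states \cite{bcy}. For general $B$, it is the
squashed non-Markovianity of \cite{gangwar}. On the CAR algebra we read (\ref{eq:delta}) with $E$ a
finite set of modes and, as in \cite{moriya,jencova}, we do not require the states to be even. The
even bipartite case appears in \cite{salek}.

The size of $E$ in (\ref{eq:delta}) is not limited, a difficulty pointed out already in \cite{cw}.
Evaluation of $\Esq$ is NP-hard \cite{huang}. Fawzi and Fawzi \cite{fawzi} gave a hierarchy of
semidefinite lower bounds and asked whether it converges. Recently, Ahmed and Smith \cite{ahmed}
found a two-qubit state for which no finite dimensional extension is optimal. None of these results
excludes an algorithm that computes the infimum to a given accuracy. For the quantum capacity, where
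the unbounded parameter is the block length, such an algorithm was ruled out in \cite{capacity}.

Our purpose is to show that $\Delta$ is not computable. On the CAR algebra this is true for
$B=\emptyset$, that is, for the squashed entanglement itself. For even states it is true when $B$ is
one mode, and for tensor products when $B$ is one qubit. In each case, there is no computable bound on
the size of a nearly optimal extension and no computable convergent sequence of lower bounds.

In the bipartite case, the proof uses noneven states in an essential way. The odd elements of $\Ae_E$
anticommute with those of $\Ae_A$, and this lets the conditioning system read the parity of $A$ even
if the parity is not a classical variable of the state. We use this single bit to force two copies of
a matrix algebra into the centralizer of the state of $E$. Further entropic conditions on their
relative position encode a nonlocal game, and the theorem ${\rm MIP}^*={\rm RE}$ \cite{mip} applies.

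We do not decide whether $\Esq$ is computable for tensor products. We prove that an algorithm for it
would solve a much larger class of problems, including the multipartite squashed entanglement
\cite{yang} and the Lagrangian form of the quantum information bottleneck \cite{dhw}. A relation
between $\Esq$ and a particular binary bottleneck problem was found in \cite{wolff}.

Section 2 collects the results that we quote. In Section 3, all three versions of $\Delta$ are related
to one optimization problem. The main result is Theorem \ref{thm:main} in Section 4, and the ordinary
squashed entanglement is treated in Section 4.1.

\section{Preliminaries}

\subsection{Entropy}

All Hilbert spaces are finite dimensional and logarithms are in base 2. We write
$S(A|E)=S(AE)-S(E)$, also for classical variables. The relative entropy is denoted by
$D(\rho\|\sigma)$ and the binary entropy by $h$. If $ACEF$ is in a pure state, then
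$S(C|AE)=-S(C|F)$. Besides SSA, monotonicity of the relative entropy and the Pinsker inequality, we
need the following facts.

\begin{thm}\label{thm:facts}
\begin{enumerate}
\item[(i)] {\rm \cite{af}} If $\|\rho-\sigma\|_1=\delta\le 1$, then
$|S(A|E)_\rho-S(A|E)_\sigma|\le 4\delta\log\dim\He_A+2h(\delta)$.
\item[(ii)] {\rm \cite{fr}} For any state $\rho_{ACE}$ there is a channel $\mathcal R$ from $E$ to $CE$,
such that
\[
\|\rho_{ACE}-\mathcal R(\rho_{AE})\|_1\le 2\sqrt{I(A:C|E)}.
\]
\item[(iii)] {\rm \cite{berta}} Let $X$ and $Z$ be the outcomes of measurements in two mutually unbiased
bases of a system $Q$. Then $S(X|E)+S(Z|F)\ge\log\dim\He_Q$ for any state of $QEF$.
\item[(iv)] {\rm \cite{ps}} $\|\rho^{1/2}-\sigma^{1/2}\|_2^2\le\|\rho-\sigma\|_1$.
\end{enumerate}
\end{thm}

The bounds do not depend on the dimension of $E$. If $Y$ is classical and $Y'$ is its copy, then
$I(Y:Y'|E)=S(Y|E)$. Hence by (ii), a measurement on $E$ finds $Y$ with error probability
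$O(\sqrt{S(Y|E)})$.

\subsection{The CAR algebra}

For a finite set $I\subset\mathbb Z$, let $\Ae_I$ be the CAR algebra of the modes in $I$, see
\cite{armo}. It is isomorphic to $B(\He_I)$, $\dim\He_I=2^{|I|}$, and entropies are taken with respect
to the usual trace. The grading is implemented by a self-adjoint unitary $v_I$, the parity. If
$I\neq\emptyset$, its two eigenspaces have the same dimension. A state is even if its density commutes
with $v_I$.

Let $A,D,C$ be disjoint. We use the Jordan--Wigner representation of $\Ae_{ADC}$ on
$\He_A\otimes\He_D\otimes\He_C$, in which the generators belonging to the three sets are
\[
a\otimes1\otimes1,\qquad v_A\otimes a\otimes1,\qquad v_A\otimes v_D\otimes a.
\]
Let $\Pi_b$, $b=0,1$, be the projection onto the eigenspace $v_A=(-1)^b$. Then
$\Ae_{AD}=B(\He_A\otimes\He_D)\otimes 1$, whereas $\Ae_{DC}$ is the image of $B(\He_D\otimes\He_C)$ under
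\begin{equation}\label{eq:jw}
y\mapsto\sum_{b}\Pi_b\otimes(v_D\otimes v_C)^b\,y\,(v_D\otimes v_C)^b.
\end{equation}

\subsection{Computability and nonlocal games}

A function of states is called computable if some algorithm, given a density matrix with entries in
$\mathbb Q+{\rm i}\mathbb Q$ and a rational $\epsilon>0$, returns its value with error at most
$\epsilon$. The dimensions are a part of the input.

\begin{lemma}\label{lemma:cont}
Both for tensor products and for the CAR algebra, $\Delta$ has a modulus of continuity that is
computable from the dimensions. Moreover, one can compute a sequence of upper bounds converging to
$\Delta(\varphi)$.
\end{lemma}

{\it Proof.} In both cases the algebra of $ABCE$ is the tensor product of the algebra of $ABC$ and its
relative commutant. So every extension is obtained by applying a channel to the purifying system of
$\varphi$. By Uhlmann's theorem, if $\|\varphi-\varphi'\|_1\le\delta$, then each extension of $\varphi$ is
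within $2\sqrt\delta$ of an extension of $\varphi'$. We have $I(A:C|BE)=S(C|BE)-S(C|ABE)$, and each term
is the conditional entropy of a tensor factor of dimension $\dim\He_C$. Theorem \ref{thm:facts} (i)
gives the first statement. For fixed $E$, the minimum over the channels can be approximated using a
finite net, and this gives the second.

\qed

Consequently, an algorithm that works for faithful rational states can be used for any state whose
matrix entries are given as computable numbers.

A nonlocal game is given by finite sets of questions $i$ and answers $\alpha$, a probability
distribution on pairs of questions, and a set of rejected quadruples $(i,\alpha,i',\alpha')$. We
include in this set only quadruples where $(i,i')$ has positive probability. The value of the game is
the supremum of the acceptance probability, when two players obtain their answers by local measurements
on a finite dimensional bipartite state. A {\it perfect family} in a unital $C^*$-algebra is a family
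of projections $z_{i\alpha}$, such that $\sum_\alpha z_{i\alpha}=1$ for all $i$ and
$z_{i\alpha}z_{i'\alpha'}=0$ for all rejected quadruples. We use ${\rm MIP}^*={\rm RE}$ in its
synchronous form.

\begin{thm}\label{thm:mip} {\rm \cite{mip}}
From a Turing machine one can compute a nonlocal game with the following properties. If the machine
halts, the game has a perfect family in some matrix algebra. If it does not halt, the value of the game
is at most $1/2$.
\end{thm}

It will be convenient to express perfect families by linear relations between unitaries.

\begin{lemma}\label{lemma:unitaries}
From a game one can compute $n=2^r$, $r\ge1$, and a finite set $\Xi$ of nonzero vectors in
$(\mathbb Q+{\rm i}\mathbb Q)^n$, such that a unital $C^*$-algebra contains a perfect family if and only
if it contains unitaries $u_0=1,u_1,\dots,u_{n-1}$ with
\begin{equation}\label{eq:relations}
\sum_j\xi_ju_j=0,\qquad \xi\in\Xi.
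\end{equation}
\end{lemma}

{\it Proof.} For any element $z$ and $|\zeta|=1$, put $u=1-z+\zeta z$ and $w=z^*(1-z)$. Then
$u^*u=1+(\bar\zeta-1)w+(\zeta-1)w^*$. If $u$ is unitary for $\zeta=-1$ and $\zeta={\rm i}$, then $w=0$,
so that $z$ is a projection. The converse is clear. Note also that two projections are orthogonal if
and only if their sum is a projection.

Consider the vector space spanned by symbols $1$ and $z_{i\alpha}$, subject to
$\sum_\alpha z_{i\alpha}=1$. Let $u_0=1$, and let the other $u_j$ be the elements $1-z+\zeta z$, where
$\zeta\in\{-1,{\rm i}\}$ and $z$ is either some $z_{i\alpha}$, or $z_{i\alpha}+z_{i'\alpha'}$ for a rejected
quadruple. Repeat the element $1$ until the length of the list is a power of 2. The $u_j$ span the space,
and we take for $\Xi$ a basis of their linear relations.

\qed

\section{Extensions and the parity}

Let $\rho$ be a state of $AC$ on $(\mathbb C^2\otimes\Ke_A)\otimes\Ke_C$. Let $b\in\{0,1\}$ be the outcome
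of measuring the qubit of $A$ in its standard basis. Define
\[
J(\rho)=\inf\,[S(C|bE)-S(C|AE)]=\inf\,[S(C|bE)+S(C|F)].
\]
The first infimum is over tensor product extensions to $ACE$, and the second over purifications on
$ACEF$. The qubit is measured only in the term $S(C|bE)$. If $b$ is constant, then $J=2\Esq$.

\begin{thm}\label{thm:parity}
From $\rho$ one can compute a state $\varphi$ with $\Delta(\varphi)=J(\rho)$, of each of the following
kinds:
\begin{enumerate}
\item[(i)] a state on the CAR algebra, with $B=\emptyset$,
\item[(ii)] an even state on the CAR algebra, with $|B|=1$,
\item[(iii)] a state on a tensor product, with $\dim\He_B=2$.
\end{enumerate}
In {\rm (ii)}, the infimum is the same if only even extensions are allowed.
\end{thm}

{\it Proof.} For (iii), apply the isometry $|b\>\mapsto|b\>|b\>_B$ to the qubit. Then for any extension,
$S(C|BE)=S(C|bE)$, and $S(C|ABE)$ equals the original $S(C|AE)$.

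In the CAR case, take enough modes to embed $|b\>\otimes\Ke_A$ into $\Pi_b\He_A$ for $b=0,1$, and $\Ke_C$
into the eigenspace $v_C=1$. Put $D=B\cup E$, with the modes of $B$ ordered first. All extensions are
supported in $v_C=1$, so that monomials which are odd in $C$ have zero expectation. It follows that the
CAR extensions are the same density matrices as the tensor product extensions. By (\ref{eq:jw}), the
restriction of such an extension $\sigma$ to $\Ae_{DC}$ has density
\[
\sigma'=\sum_bv_D^b\,\Tr_A(\Pi_b\sigma)\,v_D^b,
\]
and its restriction to $\Ae_D$ has density $\Tr_C\,\sigma'$. Therefore
\[
I(A:C|D)=S(C|D)_{\sigma'}-S(C|AD)_\sigma.
\]

For (i), let $\varphi$ have density $\rho$, so that $D=E$. The state $\sigma'$ is obtained from
$\sigma_{bEC}$ by a channel acting on $bE$. Hence $S(C|E)_{\sigma'}\ge S(C|bE)_\sigma$ and
$\Delta(\varphi)\ge J(\rho)$. Conversely, take any tensor product extension by a system $E_0$. Enlarging
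$E_0$, we may write $\He_E=\He_{E_0}\otimes\mathbb C^2$ with $v_E=1\otimes{\rm diag}(1,-1)$. Put the last
factor in the state $(|0\>+|1\>)/\sqrt2$. In $\sigma'$, this factor is $(|0\>+(-1)^b|1\>)/\sqrt2$, a
perfect record of $b$. So $I(A:C|E)=S(C|bE_0)-S(C|AE_0)$, which gives the opposite inequality.

For (ii), use the density from (iii), with $v_B|b\>=(-1)^b|b\>$. It is supported in $v_Av_Bv_C=1$ and so is
even. Now $\sigma'$ differs from $\sigma_{bEC}$ by a unitary on $bE$, so that
$I(A:C|D)=S(C|bE)-S(C|ABE)$ as in (iii). Any $E_0$ can be embedded in an eigenspace of $v_E$, and the
extension is then even.

\qed

We next show that $J$ can express a weighted sum of several entropic quantities. A coherent label
shared by $A$ and $C$ was used in a similar way in \cite{cwlock}.

Fix a system $R$, a state $\rho_R$, and operators $M_0,M_1$ on $\He_R$ with $M_0^*M_0+M_1^*M_1=1$. By a
{\it test} we mean a pair of isometries $T^0,T^1:\He_R\to\Ke_A\otimes\Ke_C$. For a purification $\psi$ of
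$\rho_R$ on $REF$, the value of the test is
\[
f(\psi)=S(C|bE)+S(C|F),\qquad\mbox{in the state }\ \sum_b|b\>\otimes T^bM_b\psi.
\]
Since $S(C|F)=-S(C|AE)$, it depends only on the marginal $\rho_{RE}$. By Theorem \ref{thm:facts} (i), the
dependence is continuous, uniformly in the dimension of $E$.

\begin{lemma}\label{lemma:flags}
Let $f_k$ be the values of finitely many tests $T_k$. The set of vectors $(f_k(\psi))_k$ is bounded and
convex. For each probability vector $\lambda$ one can compute a state $\rho_\lambda$, such that
\[
J(\rho_\lambda)=2S(\lambda)+\inf_\psi\sum_k\lambda_kf_k(\psi).
\]
If $M_1=0$, the left hand side is $2\Esq(\rho_\lambda)$.
\end{lemma}

{\it Proof.} Boundedness is clear. For convexity, take
$\sqrt t\,\psi\otimes|00\>+\sqrt{1-t}\,\psi'\otimes|11\>$ and add one of the new qubits to $E$ and the other
to $F$.

We may assume that all the tests have the same output spaces. Put $\rho_\lambda=V\rho_RV^*$, where
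\[
V=\sum_{k,b}\sqrt{\lambda_k}\,|b,k\>_A|k\>_C\otimes T^b_kM_b.
\]
This is an isometry, so that the purifications of $\rho_\lambda$ are the vectors $V\psi$. When $A$ is traced
out, the label $k$ in $C$ becomes classical. The marginals on $bE$ and on $F$ do not depend on $k$. The
formula follows by the chain rule.

\qed

\section{Uncomputability}

Fix a game and let $n=2^r$ and $\Xi$ be as in Lemma \ref{lemma:unitaries}. Put
\[
\He_R=\He_0\oplus\He_1\oplus\He_2,\qquad \He_0=\mathbb C\Omega,\qquad\He_1=\He_2=\mathbb C^n.
\]
Let $P_x$ be the projection onto $\He_x$. We denote by $x$ also the outcome of measuring these projections.
Consider the distribution
\[
\pi(x,0)=\frac19,\qquad\pi(x,1)=\frac{x+1}9,\qquad x=0,1,2,
\]
of the pair $(x,b)$, with marginal $\pi_x$, and put
\[
\rho_R=\sum_x\pi_x\frac{P_x}{\Tr P_x},\qquad M_b=\sum_x\sqrt{\pi(b|x)}\,P_x.
\]
The numbers $\beta_x=\pi(1|x)$ are $1/2$, $2/3$ and $3/4$.

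Let $\mathcal P$ be the following set of pairs $(p,q)$ of rank one projections in $M_n(\mathbb C)$. It
contains $(|j\>\<j|,|l\>\<l|)$ for $j\ne l$. For each $\xi\in\Xi$, it contains the pair where $p$ projects
onto $\xi$ and $q$ projects onto $\sum_j|j\>$.

We use four kinds of tests. In those given by a measurement, $A$ keeps the system $R$ and a copy of the
outcome.
\begin{enumerate}
\item $C$ receives $b$, and $A$ keeps $R$.
\item There is one test for each $c\in\{0,1\}$. In both, $C$ receives $b$. If $b\neq c$, then $A$ keeps $R$. If
$b=c$, then $R$ is divided between $A$ and $C$ by the isometry
\[
\Omega\mapsto\Omega\otimes\Omega,\qquad
\eta\mapsto\frac{\eta\otimes\Omega+\Omega\otimes\eta}{\sqrt2},\quad\eta\in\He_1\oplus\He_2.
\]
\item There is one test for each of the Pauli matrices $G\in\{X_1,Z_1,\dots,X_r,Z_r\}$ on $\mathbb C^n$. We
measure $x$. If $x\neq0$, we measure $G$ with outcome $(-1)^Y$, and otherwise put $Y=0$. Then $C$ receives
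$x$ and $Y\oplus b$, the sum modulo 2.
\item There is one test for each $(p,q)\in\mathcal P$. If $b=0$, we measure a bit $Y$, where the outcome $Y=1$
has the effect $\frac12\oplus p^T\oplus(1-q^T)$. If $b=1$, we put $Y=0$. Then $C$ receives $b$ and $Y$.
\end{enumerate}

For a purification $\psi$ of $\rho_R$, let $\psi^x=\pi_x^{-1/2}P_x\psi$. Its marginals on $RE$ and $E$ are
denoted by $\rho^x$ and $\omega_x$, and entropies in this state carry the subscript $x$. We say that $\psi$ is
{\it diagonal} if $\rho_{RE}=\bigoplus_x\pi_x\rho^x$. Equivalently, the marginals of the $\psi^x$ on $F$ have
orthogonal supports. For $c=0,1$, put
\[
s_c=\pi(x=0\,|\,b=c),\qquad\omega^c=\sum_x\pi(x\,|\,b=c)\,\omega_x,\qquad\mu_c=\frac{s_c\omega_0+\omega^c}{1+s_c}.
\]
Let $g=1-h(1/6)$. To the tests we assign the thresholds
\begin{eqnarray*}
t_1&=&S(b|x),\\
t_{2,c}&=&S(b|x)+\pi(b=c)\Bigl(1-s_c+s_c\log s_c-(1+s_c)\log\frac{1+s_c}2\Bigr),\\
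t_3&=&S(x|b)+1,\\
t_4&=&S(b|x)+\frac13\Bigl(1-\frac{2g}n\Bigr)+\frac19\bigl(1+2h(1/n)\bigr).
\end{eqnarray*}

\begin{lemma}\label{lemma:values}
If $\psi$ is diagonal, then $f_1=t_1$ and
\begin{eqnarray}
f_{2,c}&=&t_{2,c}+\pi(b=c)\bigl(s_cD(\omega_0\|\mu_c)+D(\omega^c\|\mu_c)\bigr),\label{eq:f2}\\
f_{3,G}&=&S(x|bE)+\pi_0+\sum_{x=1,2}\pi_x\bigl(S(Y|E)_x+S(Y\oplus b|F)_x\bigr),\label{eq:f3}\\
f_{4,p,q}&=&S(b|x)+\frac13S(Y|E)_{b=0}+\frac19\sum_xS(Y|F)_x.\label{eq:f4}
\end{eqnarray}
\end{lemma}

{\it Proof.} The variable $x$ can be read from $F$. Given $x$, the bit $b$ is independent of $REF$. This gives
$f_1=t_1$ and, by the chain rule, also (\ref{eq:f3}) and (\ref{eq:f4}). The term $\pi_0$ in (\ref{eq:f3}) comes from
$\beta_0=1/2$.

In the second test, let $A',C'$ be the two outputs of the dividing isometry. Since $C$ contains a copy of $b$,
this bit is classical in the marginal on $AE$. We have $S(CF)=S(AE)$ and $S(F)=S(RE)=S(bRE)-S(b|x)$. The
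terms with $b\neq c$ cancel and we obtain
\[
f_{2,c}=S(b|x)+\pi(b=c)\bigl[S(A'E)+S(C'E)-S(RE)-S(E)\bigr]_{b=c}.
\]
Write $s=s_c$ and $S(y)=-\Tr\,y\log y$ for any $y\ge0$. Given $b=c$, the state of $RE$ is $s\omega_0\oplus\kappa$
with $\Tr\,\kappa=1-s$. The states of $A'E$ and $C'E$ are both $\frac{1+s}2\mu_c\oplus\frac12\kappa$. Since
$2S(\kappa/2)=S(\kappa)+1-s$, the bracket equals
\[
2S\Bigl(\frac{1+s}2\mu_c\Bigr)-S(s\omega_0)-S(\omega^c)+1-s.
\]
Now (\ref{eq:f2}) follows from
\[
(1+s)S(\mu_c)-sS(\omega_0)-S(\omega^c)=sD(\omega_0\|\mu_c)+D(\omega^c\|\mu_c).
\]

\qed

\begin{lemma}\label{lemma:complete}
If the game has a perfect family in $M_N(\mathbb C)$, then there is a purification for which the value of each
test equals its threshold.
\end{lemma}

{\it Proof.} Let $u_j\in M_N(\mathbb C)$ be unitaries satisfying (\ref{eq:relations}). On
$\He_E=\mathbb C^n\otimes\mathbb C^N$ put $U=\sum_j|j\>\<j|\otimes u_j$ and
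\[
\theta_1(a)=a\otimes1,\qquad\theta_2(a)=U^*(a\otimes1)U.
\]
Then $\theta_2(q)\theta_1(p)=0$ for $(p,q)\in\mathcal P$, because $U$ is block diagonal and
$\sum_j\xi_ju_j=0$. Let $\tau$ be the normalized trace on $B(\He_E)$. Let $\rho^0$ be maximally mixed on $E$, and
for $x=1,2$ define
\[
\Tr\,\rho^x(a^T\otimes y)=\tau(\theta_x(a)y).
\]
Up to a unitary on $E$, this is a maximally entangled state on $\He_x\otimes\mathbb C^n$ tensored with $1/N$. Let
$\psi$ purify $\bigoplus_x\pi_x\rho^x$.

All $\omega_x$ are maximally mixed, so that $f_{2,c}=t_{2,c}$ and $S(x|bE)=S(x|b)$. For $x=1,2$, the outcome of any
projective measurement on $\He_x$ can be read from $E$ and is independent of $F$. Hence $f_{3,G}=t_3$, and in the
fourth test $\sum_xS(Y|F)_x=1+2h(1/n)$. Finally,
\[
S(Y|E)_{b=0}=\tau\Bigl(h\Bigl(\frac12+\frac{\theta_1(p)-\theta_2(q)}3\Bigr)\Bigr)=1-\frac{2g}n,
\]
since $\theta_1(p)$ and $\theta_2(q)$ are orthogonal projections of trace $1/n$.

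\qed

In the converse direction, the state of $E$ need not be tracial and the conditions hold only approximately. We
pass to an algebra of sequences that asymptotically commute with the state. The construction of unitaries from
two systems of matrix units is familiar from the theory of factorizable maps, see \cite{musat}.

\begin{lemma}\label{lemma:sound}
Suppose that along some sequence of purifications, the value of each test is at most its threshold plus $o(1)$.
Then the game has value 1.
\end{lemma}

{\it Proof.} We omit the index of the sequence and take all limits along a fixed free ultrafilter.

{\it Step 1. We may assume that $\psi$ is diagonal.} The value of the first test is $S(b|F)$, so that
$I(b:x|F)=S(b|F)-S(b|x)\to0$. By Theorem \ref{thm:facts} (ii), there is a measurement on $F$ with outcome $x'$,
such that the law of $(x',b)$ tends to $\pi$. Since $b$ and $x'$ are independent given $x$,
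\[
\mathbb E\,\beta_x\beta_{x'}=\mathbb E\,b\beta_{x'}\to\mathbb E\,b\beta_x=\mathbb E\,\beta_x^2.
\]
Also $\mathbb E\,\beta_{x'}^2\to\mathbb E\,\beta_x^2$, and therefore $\mathbb E(\beta_x-\beta_{x'})^2\to0$. The
$\beta_x$ are distinct, so that $\Pr(x\neq x')\to0$ and $S(x|F)\to0$. By purity of $\psi$ and of the $\psi^x$,
\[
D\Bigl(\rho_{RE}\Big\|\bigoplus_x\pi_x\rho^x\Bigr)=S\Bigl(\bigoplus_x\pi_x\rho^x\Bigr)-S(\rho_{RE})=S(x|F)\to0.
\]
Replacing $\psi$ by a purification of $\bigoplus_x\pi_x\rho^x$ changes the value of each test by $o(1)$.

{\it Step 2. The marginals on $E$ agree.} By (\ref{eq:f2}) and the Pinsker inequality,
$\|\omega_0-\omega^c\|_1\to0$ for $c=0,1$. This means that
\[
\omega_0-\frac{\omega_1+\omega_2}2\to0,\qquad\omega_0-\frac{2\omega_1+3\omega_2}5\to0
\]
in trace norm. Putting $\omega=\omega_0$, we get $\|\omega_x-\omega\|_1\to0$ for all $x$. In particular,
$S(x|bE)\to S(x|b)$.

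{\it Step 3. The Pauli matrices can be reproduced on $E$.} Given $x$, the bit $b$ can be generated by choosing with
probability $1/2$ a uniform bit, and otherwise a bit with mean $2\beta_x-1/2$. Hence by concavity,
\[
S(Y\oplus b|F)_x\ge\frac12+\frac12S(Y|F)_x.
\]
Write $G$ also for the outcome of its measurement. By (\ref{eq:f3}) and Step 2,
\[
\sum_{x=1,2}\pi_x\Bigl(S(G|E)_x+\frac12S(G|F)_x-\frac12\Bigr)\le o(1).
\]
Add these inequalities for $G=X_l$ and $G=Z_l$. By Theorem \ref{thm:facts} (iii), both $S(X_l|E)_x+S(Z_l|F)_x$ and
$S(Z_l|E)_x+S(X_l|F)_x$ are at least 1, so that
\[
\frac12\sum_{x=1,2}\pi_x\bigl(S(X_l|E)_x+S(Z_l|E)_x\bigr)\le o(1).
\]
Thus $S(G|E)_x\to0$ for all $G$ and $x=1,2$. The best guess of a bit is given by a projective measurement. So there
are self-adjoint unitaries $y_{G,x}$ on $\He_E$ with
\begin{equation}\label{eq:mirror}
\|(G-y_{G,x})\psi^x\|\to0.
\end{equation}
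It follows that the marginal of $\psi^x$ on $RF$ is asymptotically invariant under conjugation by each $G$, hence by
the whole Pauli group. So it is asymptotically the product of $P_x/n$ and its marginal on $F$. For the fourth test
this gives
\begin{equation}\label{eq:decoupled}
\sum_xS(Y|F)_x\to1+2h(1/n).
\end{equation}

{\it Step 4. Two representations of $M_n(\mathbb C)$.} Let $\Me$ be the $C^*$-algebra of bounded sequences $y$ of
operators on the spaces $\He_E$, such that $\|y\omega^{1/2}-\omega^{1/2}y\|_2\to0$. Put $\tau(y)=\lim\Tr\,\omega y$.
For $y,y'\in\Me$ we have
\begin{equation}\label{eq:trace}
\tau(yy')=\lim\Tr\,\omega^{1/2}y\,\omega^{1/2}y',
\end{equation}
so that $\tau$ is a tracial state. Let $\Ne$ be the quotient of $\Me$ by the ideal $\{y:\tau(y^*y)=0\}$. Then $\tau$ is
faithful on $\Ne$.

By (\ref{eq:mirror}) and Step 2, $\|y_{G,x}\,\omega\,y_{G,x}-\omega\|_1\to0$. Theorem \ref{thm:facts} (iv) implies that
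$y_{G,x}\in\Me$. For $x=1,2$, consider the pairs $(a,y)\in M_n(\mathbb C)\times\Me$ with
\[
\|(a^T-y)\psi^x\|\to0.
\]
They form an algebra, since operators on $R$ commute with those on $E$. It contains the pairs $(G,y_{G,x})$, so that
every $a$ occurs. By Step 2, it contains $(0,y)$ exactly when $\tau(y^*y)=0$. We obtain unital homomorphisms
$\theta_x:M_n(\mathbb C)\to\Ne$. They preserve adjoints, because they map the self-adjoint generators $G$ to
self-adjoint elements. If $y$ represents $\theta_x(a)$, then in trace norm
\begin{equation}\label{eq:conditional}
\Tr_R\,(a^T\otimes1)\rho^x=y\omega+o(1)=\omega^{1/2}y\,\omega^{1/2}+o(1).
\end{equation}

{\it Step 5. Orthogonality.} Let $(p,q)\in\mathcal P$. Represent $\theta_1(p)-\theta_2(q)$ by a self-adjoint contraction
$y\in\Me$ and put $m=\frac12+\frac y3$. By (\ref{eq:conditional}), the state of $YE$ given $b=0$ in the fourth test is
within $o(1)$ of
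\[
|1\>\<1|\otimes\omega^{1/2}m\,\omega^{1/2}+|0\>\<0|\otimes\omega^{1/2}(1-m)\,\omega^{1/2}.
\]
Let $m=\sum_ttQ_t$ be the spectral decomposition. The last state can be produced by drawing $t$ with probability
$\Tr\,\omega Q_t$, drawing a bit $Y$ with mean $t$, and preparing $E$ in the state proportional to
$\omega^{1/2}Q_t\omega^{1/2}$. Its conditional entropy is therefore at least $S(Y|t)=\Tr\,\omega h(m)$.

The power series of $1-h(\frac12+\frac t3)$ has only even terms of positive degree, with nonnegative coefficients. Hence
$h(\frac12+\frac t3)\ge1-gt^2$ for $|t|\le1$. Since $\tau\circ\theta_x$ is the normalized trace, we get
\[
\lim S(Y|E)_{b=0}\ge1-g\tau(y^2)=1-\frac{2g}n+2g\,\tau(\theta_1(p)\theta_2(q)).
\]
On the other hand, (\ref{eq:f4}) and (\ref{eq:decoupled}) show that this limit is at most $1-2g/n$. By faithfulness of
$\tau$,
\begin{equation}\label{eq:orth}
\theta_2(q)\theta_1(p)=0,\qquad(p,q)\in\mathcal P.
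\end{equation}

{\it Step 6. A strategy.} Put $e_{jl}=\theta_1(|j\>\<l|)$ and $e'_{jl}=\theta_2(|j\>\<l|)$. By (\ref{eq:orth}),
$e'_{ll}e_{jj}=0$ for $j\ne l$, so that $e'_{jj}=e_{jj}$. Hence $u_j=e'_{0j}e_{j0}$ are unitaries in
$e_{00}\Ne e_{00}$, with $u_0=e_{00}$. For $\xi\in\Xi$, (\ref{eq:orth}) gives
\[
0=\Bigl(\sum_le'_{0l}\Bigr)\Bigl(\sum_j\xi_je_{j0}\Bigr)=\sum_j\xi_ju_j.
\]
By Lemma \ref{lemma:unitaries}, $e_{00}\Ne e_{00}$ contains a perfect family. The unital embedding
$y\mapsto\sum_je_{j0}ye_{0j}$ carries it to a perfect family $z_{i\alpha}$ in $\Ne$.

Lift the $z_{i\alpha}$ to positive elements $y_{i\alpha}\in\Me$. We may assume that $\sum_\alpha y_{i\alpha}=1$. Indeed,
multiply the lifts on both sides by $\max(\sum_\alpha y_{i\alpha},1)^{-1/2}$, and add to one of them the amount by which
their sum falls short of 1. This does not change the images in $\Ne$. Let the players share the canonical purification of
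$\omega$ and use the measurements $(y_{i\alpha})_\alpha$ and $(y^T_{i\alpha})_\alpha$. By (\ref{eq:trace}), the probability
of the answers $\alpha,\alpha'$ to the questions $i,i'$ tends to $\tau(z_{i\alpha}z_{i'\alpha'})$. This is zero for every
rejected quadruple.

\qed

\begin{thm}\label{thm:main}
The function $\Delta$ is not computable on any of the following classes:
\begin{enumerate}
\item[(i)] faithful states on the CAR algebra, with $B=\emptyset$,
\item[(ii)] faithful even states on the CAR algebra, with $|B|=1$,
\item[(iii)] faithful states on tensor products, with $\dim\He_B=2$.
\end{enumerate}
In each case, approximation of $\Delta$ is Turing equivalent to the halting problem.
\end{thm}

{\it Proof.} Suppose that we can approximate $\Delta$ on one of these classes. By Lemma \ref{lemma:cont} and Theorem
\ref{thm:parity}, we can then approximate $J(\rho)$ for any $\rho$ with computable entries.

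Given a Turing machine, construct the game of Theorem \ref{thm:mip} and its tests. Enumerate their values and thresholds as
$f_k$ and $t_k$. We claim that the machine does not halt if and only if there is a rational probability vector $\lambda$ with
\begin{equation}\label{eq:witness}
J(\rho_\lambda)>2S(\lambda)+\sum_k\lambda_kt_k.
\end{equation}
If it halts, Lemmas \ref{lemma:flags} and \ref{lemma:complete} show that there is no such $\lambda$. If it does not halt, then
by Lemma \ref{lemma:sound} the closure of the set of vectors $(f_k(\psi)-t_k)_k$ does not meet the closed negative orthant.
This closure is compact and convex. A separating hyperplane gives a probability vector with
$\inf_\psi\sum_k\lambda_k(f_k(\psi)-t_k)>0$. By boundedness, $\lambda$ can be taken rational, and (\ref{eq:witness}) follows
from Lemma \ref{lemma:flags}.

A strict inequality (\ref{eq:witness}) is detected at some finite accuracy. So we can run the machine and, in parallel, search
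through all $\lambda$ and all accuracies. Exactly one of the two procedures stops, and this decides the halting problem.

Conversely, by Lemma \ref{lemma:cont} the inequality $\Delta(\varphi)<t$, for rational $t$, is recognized by a terminating
search whenever it holds. An oracle for the halting problem decides it, and so approximates $\Delta$.

\qed

\begin{coro}
On each of the classes in Theorem \ref{thm:main}, there is no computable function of $\varphi$ and $\epsilon$ that bounds the
size of the system $E$ needed to come within $\epsilon$ of $\Delta(\varphi)$. There is also no algorithm that produces, for
every $\varphi$, a sequence of lower bounds converging to $\Delta(\varphi)$.
\end{coro}

{\it Proof.} Either of these, together with Lemma \ref{lemma:cont} and its proof, would make $\Delta$ computable.

\qed

\begin{coro}
For tensor products with $B$ of arbitrary dimension, no algorithm computes $\Delta$ within a fixed additive error, however large.
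\end{coro}

{\it Proof.} By the chain rule and SSA,
\[
I(AA':CC'|BB'E)\ge I(A:C|BB'E)+I(A':C'|ABCB'E).
\]
Hence $\Delta(\varphi^{\otimes m})\ge m\Delta(\varphi)$, and product extensions give equality. A fixed error on
$\varphi^{\otimes m}$ would give arbitrary accuracy on $\varphi$.

\qed

\subsection{The ordinary squashed entanglement}

If both parities $v_A$ and $v_C$ have fixed values, the bit $b$ is constant and $\Delta$ reduces to $2\Esq$. Then Step 2 above
yields only one linear relation between the $\omega_x$, and our proof does not apply. We show that $\Esq$ nevertheless contains
the following general problem.

Let $\rho_R$ be a state, and let $\Phi_1$, $\Phi_2$ be channels from $R$ to $A_1$ and $A_2$, given by rational Choi matrices. Put
\[
W=\inf\,[S(A_1|E)+S(A_2|F)],
\]
where the infimum is over the extensions of $\rho_R$ to $REF$, and each term is evaluated after applying its own channel. By SSA,
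it is enough to consider pure extensions.

\begin{thm}\label{thm:universal}
$\Esq$ is computable if and only if $W$ is computable.
\end{thm}

{\it Proof.} If $R=AC$ and both channels are $\Tr_A$, then $W=2\Esq$. Conversely, let $\Esq$ be computable. Convergent upper bounds
on $W$ are obtained as in Lemma \ref{lemma:cont}, so we need convergent lower bounds. For the output $K$ of a channel, write
\[
[K]=S(K|E)+S(K|F).
\]
By SSA, $[K]\ge0$. By Lemma \ref{lemma:flags} with $M_1=0$, we can compute the infimum of any nonnegative rational combination of
such terms. These are symmetric in $E$ and $F$, and the task is to break the symmetry.

We first note that the infimum for $m$ copies of the state and channels is $mW$. Indeed,
\[
S(A_1^m|E)+S(A_2^m|F)=\sum_l\bigl(S(A_{1,l}|A_{1,<l}E)+S(A_{2,l}|A_{2,>l}F)\bigr).
\]
For each $l$ the two conditioning systems form an extension of the $l$-th copy of $R$, so each summand is at least $W$. Product
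extensions give equality.

We may assume that $A_1$ and $A_2$ consist of $r$ qubits each. Put $n=2rm$ and $t=3n^3$. There is a bipartite graph
$\Gamma\subset\{0,1\}^n\times\{0,1\}^n$ of density at least $1-2/n^2$ that contains no complete $t\times t$ subgraph. To see this,
omit each edge independently with probability $1/n^2$. The first condition fails with probability at most $1/2$, and the second
with probability at most $2^{2nt}e^{-t^2/n^2}<1/2$. Such a graph can be found by exhaustive search.

Adjoin to $R^m$ two registers $Q_1,Q_2$ of $n$ qubits, independent of $R^m$ and in the uniform mixture of the basis vectors in
$\Gamma$. Let $X_i,Y_i,Z_i$ now be the outcomes of measuring $Q_i$ in the three Pauli product bases. Let $\tilde A_i$ be the system
$A_i^m$, of $n/2$ qubits, conjugated by the Pauli operator indexed by the $n$ bits of $X_i$. Define
\begin{eqnarray*}
L_1&=&[X_1Z_2]+[Z_1X_2]-4n,\\
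L_2&=&[X_1]+[Y_1]+[X_2]+[Y_2]-4n,\\
L_3&=&[\tilde A_1]+[\tilde A_2]-n,
\end{eqnarray*}
and for $M\in\mathbb N$ let $V_{m,M}=\inf(ML_1+L_2+L_3)$, over all purifications. These numbers are computable. It is enough to prove
that, with absolute constants,
\begin{equation}\label{eq:sandwich}
mW-O(\log n)\le\sup_MV_{m,M}\le mW+O(1).
\end{equation}

{\it The upper bound.} Take a nearly optimal purification for $R^m$, tensored with
\[
|\Gamma|^{-1/2}\sum_{(z_1,z_2)\in\Gamma}|z_1\>_{Q_1}|z_2\>_{Q_2}|z_1\>_E|z_2\>_F.
\]
Given $X_1$ and $Z_2$, the last two registers are in a pure product state, so that $[X_1Z_2]=2n+S(Z_2)-S(Z_1)$. Adding the symmetric
expression gives $L_1=0$. The displayed vector is within $O(1/n)$ of a product of two maximally entangled vectors. For that product,
$L_2=0$. Moreover, $X_1$ is known to $E$ and independent of $F$, and the opposite holds for $X_2$. So
$L_3=S(A_1^m|E)+S(A_2^m|F)$. By Theorem \ref{thm:facts} (i), the replacement changes $L_2+L_3$ by $O(1)$.

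{\it The lower bound.} Theorem \ref{thm:facts} (iii), applied for each value of $Z_2$, gives
\[
S(X_1Z_2|F)\ge S(Z_2|F)+n-S(Z_1|Z_2E).
\]
Interchange the two indices, and also $E$ with $F$, and add the four inequalities. We get
\[
L_1\ge2I(Z_1:Z_2|E)+2I(Z_1:Z_2|F).
\]
Fix $m$, let $M\to\infty$, and take purifications $\psi$ within 1 of the infimum. Since $L_2$ and $L_3$ are bounded, both conditional
mutual informations tend to zero.

As in \cite{liwinter}, we apply the recovery channel from $E$ to $Z_2E$ repeatedly. Measure its outputs to obtain
$\zeta_1,\zeta_2,\dots$, and put $\zeta_0=Z_2$. For fixed $l$ and $k$, the law of $(Z_1,\zeta_l,\dots,\zeta_{l+k})$ is within $o(1)$ of
the law for $l=0$. Take $k=n2^n$. In any sequence of $n$-bit strings, at most $2^n$ of the indices $0\le l<k$ satisfy
$\zeta_l\notin\{\zeta_{l+1},\dots,\zeta_{l+k}\}$, since the corresponding $\zeta_l$ are distinct. Hence, except with probability
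$1/n+o(1)$, the set $T=\{\zeta_1,\dots,\zeta_k\}$ contains $Z_2$, and $Z_1$ is adjacent in $\Gamma$ to all its elements.

Either $T$ or the set of its common neighbours has fewer than $t$ elements. We thus have a measurement on $E$ that returns an index
$j_E\in\{1,2\}$ and a list of fewer than $t$ strings, which contains $Z_{j_E}$ except with probability $1/n+o(1)$. There is a similar
measurement on $F$, with index $j_F$. Enlarging $E$ and $F$, we make both projective.

Measure only $j=(j_E,j_F)$. Let $w_j$ be the probabilities and $\psi^j$ the resulting pure states. A pinching with two outcomes increases
an entropy by an amount between 0 and 1, and conditioning does not increase entropy. So $[K]_\psi\ge\sum_jw_j[K]_{\psi^j}-2$ for every
output $K$. Let $\delta_j=S(Z_{j_E}|E)+S(Z_{j_F}|F)$ in the state $\psi^j$. By Fano's inequality,
\[
\sum_jw_j\delta_j\le2\log t+O(1)=O(\log n).
\]

We now estimate $L_2+L_3$ in $\psi^j$, using Theorem \ref{thm:facts} (iii). We always have $[X_i]+[Y_i]\ge2n$, so that $L_2\ge0$.

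Suppose that $j=(1,2)$. By monotonicity of the relative entropy,
\[
\frac n2-S(\tilde A_1|F)\le n-S(X_1|R^mF)\le S(Z_1|E),
\]
and by SSA, $S(\tilde A_1|E)\ge S(A_1^m|X_1E)$. The analogous bounds hold for $\tilde A_2$. Therefore
\[
L_2+L_3\ge S(A_1^m|X_1E)+S(A_2^m|X_2F)-\delta_j.
\]
The case $j=(2,1)$ is the same, with $E$ and $F$ interchanged. If $j_E=j_F=i$, then $[X_i]+[Y_i]\ge4n-2\delta_j$. Since $L_3\ge-n$, we get
\[
L_2+L_3\ge n-2\delta_j\ge S(A_1^m)+S(A_2^m)-2\delta_j.
\]
In every case, $L_2+L_3+2\delta_j$ is at least $S(A_1^m|E')+S(A_2^m|F')$ for some extension to $E'F'$ of the marginal of $\psi^j$ on $R^m$.
Mix these extensions with weights $w_j$, giving a copy of $j$ to both $E'$ and $F'$. The result is an extension of $\rho_R^{\otimes m}$, so
its value is at least $mW$. Since $L_1\ge0$, this proves (\ref{eq:sandwich}).

\qed

\begin{coro}
For any $k\ge3$, the bipartite squashed entanglement is computable if and only if the $k$-partite quantity
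\[
\inf\Bigl[\sum_{i=1}^kS(A_i|E)-S(A_1\dots A_k|E)\Bigr]
\]
of {\rm \cite{yang}} is computable. In that case, the bottleneck value $\inf\,[I(R:E)-\beta I(Y:E)]$ of {\rm \cite{dhw}} is computable as
well. Here $Y$ is the output of a given channel on $R$, $\beta\ge1$ is rational, and the infimum is over the extensions of a given state of $R$.
\end{coro}

{\it Proof.} For a pure state of $REF$ we have $-S(R|E)=S(R|F)$. In the first problem, put $R=A_1\dots A_k$. Let $\Phi_1$ output a uniformly
random index $i$ together with $A_i$. Let $\Phi_2$ transmit $R$ with probability $1/k$, and otherwise output an erasure symbol. The infimum is
then $k(W-\log k-h(1/k))$. The bipartite case is recovered by taking all but two of the systems trivial. In the second problem, let $\Phi_1$ be
the given channel and let $\Phi_2$ transmit $R$ with probability $1/\beta$. The infimum is $S(R)-\beta S(Y)+\beta(W-h(1/\beta))$.

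\qed

\end{document}
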